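\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,enumitem}
\setlist[enumerate]{label={\upshape(\arabic*)}}

\newcommand{\Aff}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Fbar}{\overline{F}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\PGL}{PGL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Sectional monodromy of nonstrange curves]{Sectional monodromy of nonstrange curves
without the classification of finite simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subset\PP^r$, $r\geqslant 3$, be a nondegenerate nonstrange integral curve of degree $d$.
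Kadets determined the possible monodromy groups of its hyperplane sections, using the classification
of finite simple groups. We give a short proof that needs only elementary facts about permutation
groups. The proof also removes the affine alternative that Kadets's theorem allows in
characteristic~$2$: the group contains $A_d$ unless $X$ is projectively equivalent to the curve
$(t,t^q,t^{q+1})$, whose group is $\PGL_2(q)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\PP^r$ be an integral nondegenerate projective curve of degree $d$ over an algebraically
closed field $K$. The generic hyperplane meets $X$ in $d$ distinct points, which are permuted by the
absolute Galois group of the function field of $(\PP^r)^*$. The resulting subgroup $G\subset S_d$ is
the \emph{sectional monodromy group} of $X$.

In characteristic zero $G=S_d$; this is the basis of Harris's uniform position principle
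\cite{Harris}. Ballico and Hefez \cite{BH} and Rathmann \cite{Rathmann} extended the equality to
reflexive curves in positive characteristic, and Entin \cite{Entin} to quasireflexive ones. Rathmann
also studied nonreflexive curves by means of the classification of multiply transitive groups (but see
\cite[Remark~1.3]{Kadets}). Kadets carried this approach through for all space curves that are not
\emph{strange}, a curve being strange when its tangent lines at smooth points are concurrent.

\begin{theorem}[Kadets {\cite[Theorems 1.4 and 4.5]{Kadets}}]\label{kadets}
If $r\geqslant 3$ and $X$ is nonstrange, then we are in one of the following cases.
\begin{enumerate}
\item $G\supset A_d$.
\item $r=3$, and in suitable coordinates $X$ is the closure $X_q$ of
$\{(t,t^q,t^{q+1}):t\in K\}\subset\Aff^3$, where $q>1$ is a power of $\Char K$. Here $G=\PGL_2(q)$.
\item $r=3$, $\Char K=2$, the tangent lines of $X$ sweep out a smooth quadric, and
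$G\subset\AGL_n(2)$ with $d=2^n$.
\end{enumerate}
\end{theorem}

Kadets proves that $G$ is triply transitive, computes inertia groups in terms of the Gauss map, and
tests them against each group on the list of triply transitive groups. The curve $X_q$ is then
recognized by a theorem of Ballico and Cossidente. We give a direct proof of the following sharper
statement.

\begin{theorem}\label{main}
If $r\geqslant 3$ and $X$ is nonstrange, then case {\upshape(1)} or case {\upshape(2)} of
Theorem~\ref{kadets} holds.
\end{theorem}

\begin{remark}
Cases (1) and (2) overlap precisely for $q=2,3,4$, when $\PGL_2(q)$ is $S_3$, $S_4$, $A_5$. If one
requires $q\geqslant5$ in (2), exactly one of the two holds. In characteristic $2$ the curve $X_q$ has
odd degree. So case (3) forces $A_{2^n}\subset G\subset\AGL_n(2)$, and hence $d=4$.
\end{remark}

The main observation, proved in Section~\ref{transitivity}, is that a tangent hyperplane that avoids
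$\Sing X$ and has $b$ simple intersections with $X$ makes $G$ a $(b+1)$-transitive group. When
$b\geqslant d/3$, a classical argument then gives $G\supset A_d$. In Section~\ref{tangents} we deduce
from B\'ezout's theorem that such a hyperplane exists unless the tangent lines rule a smooth quadric.
On the quadric, two explicit families of planes produce a $3$-cycle for every curve other than $X_q$;
this is done in Section~\ref{proof}. We do not treat the Galois groups of trinomials, which are the
other subject of \cite{Kadets}.

No result of \cite{Kadets} or \cite{Rathmann} is assumed, and no theory of Gauss maps is used. Borrowed
ideas are credited where they appear. The only theorem on permutation groups that we quote is Jordan's:
\emph{a primitive subgroup of $S_d$ that contains a transposition or a $3$-cycle contains $A_d$}
\cite[Theorem~3.3A]{DM}. We also use the familiar computation that two permutations whose supports
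share exactly one point have a $3$-cycle as their commutator.

\section{Transitivity from a single hyperplane}\label{transitivity}

In this section $r\geqslant2$, and $X$ may be strange. Let $C$ be the normalization of $X$. For a
hyperplane $H$, write $H\cdot X$ for the divisor of degree $d$ that it cuts on $C$. The incidence
variety $I\subset C\times(\PP^r)^*$ is a projective bundle over $C$. It is finite of degree $d$ over
$(\PP^r)^*$, and generically \'etale by Bertini's theorem. Let $\pi\colon T\to(\PP^r)^*$ be the
normalization of $(\PP^r)^*$ in the Galois closure of $K(I)$. Then $G$ is the Galois group of $\pi$,
and it is transitive on every geometric fiber.

There are $d$ morphisms $T\to I$ over $(\PP^r)^*$. Composing them with $I\to C$ gives a set $\Omega$ of
$d$ morphisms $T\to C$, and the permutation action of $G$ is $g\omega=\omega\circ g^{-1}$. For every
geometric point $\xi$ of $T$ above a hyperplane $H$ we have
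\begin{equation}\label{divisor}
H\cdot X=\sum_{\omega\in\Omega}\omega(\xi).
\end{equation}
Indeed, the two sides are fibers of divisors on $C\times T$ that are flat over $T$ and agree over its
generic point. For $\xi\in T(K)$ and a point $P$ of $H\cdot X$, we call $\{\omega:\omega(\xi)=P\}$ the
\emph{cluster} of $\xi$ at $P$. Its size is the multiplicity of $P$ in $H\cdot X$. The stabilizer
$G_\xi$ preserves each cluster.

It is standard to deduce double transitivity from the irreducibility of a variety of pairs; see
\cite{Harris,BH}. That variety is also smooth, and this gives a local version of the same conclusion.
The local version replaces the inertia computation of \cite[Lemma~3.4]{Kadets}; compare the use of
formal irreducibility in \cite[Proposition~3]{BH}.

\begin{lemma}\label{pairs}
The group $G$ is $2$-transitive. Moreover, let $\xi\in T(K)$ lie above a hyperplane that avoids
$\Sing X$. If $(\alpha,\gamma)$ and $(\alpha',\gamma')$ are pairs of distinct elements of $\Omega$ with
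$\alpha(\xi)=\alpha'(\xi)$ and $\gamma(\xi)=\gamma'(\xi)$, then they lie in the same $G_\xi$-orbit.
\end{lemma}

\begin{proof}
Consider the triples $(P,P',H)$ in which $P,P'$ are smooth points of $X$ and $H$ contains the line
$PP'$, understood as the tangent line if $P=P'$. They form a $\PP^{r-2}$-bundle over the square of the
smooth locus of $X$. Let $U\subset(\PP^r)^*$ be the set of hyperplanes avoiding $\Sing X$, and let $J$
be the open part of this bundle where $H\in U$. Then $J$ is smooth and irreducible of dimension $r$.

By \eqref{divisor}, a pair of distinct elements of $\Omega$ defines a morphism
$\varphi=(\alpha,\gamma,\pi)\colon\pi^{-1}(U)\to J$ over $U$. It is finite because $\pi$ is, and
therefore surjective by dimension. The morphisms $\varphi,\varphi'$ attached to any two pairs give two
$K(U)$-embeddings of $K(J)$ into the Galois extension $K(T)$. Hence $\varphi'=\varphi\circ g$ for some
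$g\in G$, and $G$ is $2$-transitive.

For pairs as in the statement, $\varphi(g\xi)=\varphi'(\xi)=\varphi(\xi)$. The extension
$K(T)/\varphi^*K(J)$ is Galois with group $\{h\in G:\varphi\circ h=\varphi\}$. Since $J$ is normal,
this group is transitive on each fiber of $\varphi$. Choose $h$ in it with $hg\xi=\xi$. Then
$hg\in G_\xi$ and $\varphi'=\varphi\circ hg$.
\end{proof}

The next lemma turns this information about pairs into high transitivity. As in the theory of Jordan
groups (see \cite{Kantor}), the proof attaches a ``line'' to every pair of points.

\begin{lemma}\label{twins}
Let $G$ be any $2$-transitive group on a finite set $\Omega$, and let $B\subsetneq\Omega$. Suppose that
every $x\notin B$ has a partner $y\notin B\cup\{x\}$ with the following property: for each
$z\notin\{x,y\}$, some element of $G$ fixes $B\cup\{z\}$ pointwise and sends $x$ to $y$. Then $G$ is
$(\#B+1)$-transitive.
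\end{lemma}

\begin{proof}
There is nothing to prove if $\#B\leqslant1$. If $\#B\geqslant2$, it suffices to show that $G$ is
$3$-transitive. For then, given $a\in B$, induction applies to the stabilizer $G_a$ acting on
$\Omega\setminus\{a\}$ and to the subset $B\setminus\{a\}$.

Write $G_{a,z}=G_a\cap G_z$. For any distinct $a,x\in\Omega$ put
\[
L(a,x)=\{a,x\}\cup\bigl\{y\in\Omega\setminus\{a,x\}:\ y\in G_{a,z}\,x
\text{ for all } z\notin\{a,x,y\}\bigr\}.
\]
We have $gL(a,x)=L(ga,gx)$, so all these sets have the same size. We claim that
\begin{equation}\label{exchange}
y\in L(a,x)\setminus\{a,x\}\quad\Longrightarrow\quad L(x,y)=L(a,x).
\end{equation}
The points $a,x,y$ lie in $L(a,x)$. Let $w$ be any other point of $L(x,y)$. Taking $z=a$ in the
definition of $L(x,y)$ gives $g\in G_{x,a}$ with $gy=w$. Since $g$ preserves $L(a,x)$, we get
$w\in L(a,x)$. So $L(x,y)\subset L(a,x)$, and comparing sizes proves \eqref{exchange}.

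Fix distinct $a,a'\in B$, and let $x\notin B$ have partner $y$. For every $c\in B$ the hypothesis gives
$y\in L(c,x)$, so $L(c,x)=L(x,y)$. In particular $L(a,x)$ contains $B\cup\{x\}$. Two more applications
of \eqref{exchange} give $L(a,x)=L(x,a')=L(a',a)$. As $x\notin B$ was arbitrary, $L(a',a)=\Omega$. Thus
for any $z\notin\{a,a'\}$ the group $G_{a',z}$ is transitive on the remaining points, and $G$ is
$3$-transitive.
\end{proof}

We combine this with a classical bound on minimal degrees; see \cite[Chapter~X]{Burnside}. We recall
its proof.

\begin{lemma}\label{mindegree}
Let $G\subset S_d$ be $n$-transitive, $n\geqslant2$. If a nonidentity element of $G$ moves only $m$
points, where $m<d$ and $m<2n-2$, then $G\supset A_d$.
\end{lemma}

\begin{proof}
Take such an element $g$ with $m$ minimal, and let $S$ be its support. If $m\leqslant n$, some $h\in G$
fixes all but one point of $S$ and sends that point outside $S$. The commutator $[g,h]$ is a $3$-cycle,
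and we are done.

Suppose $m>n$. List $S$ as $x_1,\dots,x_m$ in the order of a cycle decomposition of $g$, and put
$N=\{x_1,\dots,x_{n-1}\}$. We choose $h\in G$ fixing $N$ pointwise as follows, and set $g'=hgh^{-1}$.
\begin{itemize}
\item If $gN=N$, take $hx_n\notin S$. Then $g'\neq g$, as their supports differ. They agree on $N$, and
$\#(S\cup hS)\leqslant 2m-(n-1)$.
\item Otherwise $gx_{n-1}=x_n$; take $hx_n=x_{n+1}$. Then $g'$ and $g$ differ at $x_{n-1}$. They agree
on $x_1,\dots,x_{n-2}$, and $\#(S\cup hS)\leqslant 2m-n$.
\end{itemize}
Either way $g^{-1}g'\neq1$ moves at most $2m-(2n-2)<m$ points, contrary to minimality.
\end{proof}

Let $k(H)$ be the sum of the multiplicities of the multiple points of $H\cdot X$.

\begin{proposition}\label{criterion}
If some hyperplane $H$ avoids $\Sing X$ and satisfies $0<k(H)\leqslant 2d/3$, then the sectional
monodromy group $G$ contains $A_d$.
\end{proposition}

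\begin{proof}
Choose $\xi$ above $H$, and let $B$ be the union of its one-element clusters. Put $k=k(H)$ and
$b=\#B=d-k$, so that $2\leqslant k\leqslant 2b$. The group $G_\xi$ fixes $B$ pointwise. Let
$\alpha\neq\alpha'$ lie in the same cluster. By Lemma~\ref{pairs}, for each
$\gamma\notin\{\alpha,\alpha'\}$ some $g_\gamma\in G_\xi$ fixes $\gamma$ and sends $\alpha$ to
$\alpha'$. Hence $G$ is $(b+1)$-transitive by Lemma~\ref{twins}.

If $k=2$, then $g_\gamma$ is a transposition for any $\gamma\in B$. If $k\geqslant3$, take
$\gamma\notin B\cup\{\alpha,\alpha'\}$. Then $g_\gamma$ moves at most $k-1<2b$ points, and
Lemma~\ref{mindegree} applies with $n=b+1$.
\end{proof}

\section{Tangent lines and local Galois groups}\label{tangents}

We first find the curves to which Proposition~\ref{criterion} may fail to apply. The idea of passing a
quadric through three tangent lines is taken from the affine case of the proof of
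\cite[Theorem~4.5]{Kadets}.

\begin{lemma}\label{dichotomy}
Let $X$ be nonstrange and $r\geqslant3$. If no hyperplane satisfies the hypothesis of
Proposition~\ref{criterion}, then $r=3$ and the tangent lines of $X$ belong to one ruling of a smooth
quadric.
\end{lemma}

\begin{proof}
Lines that meet pairwise are concurrent or coplanar, so $X$ has two skew tangent lines. Since $X$ is
irreducible, a given point or line meets either all tangent lines or only finitely many. Call a tangent
line \emph{good} if it avoids $\Sing X$ and meets only finitely many tangent lines. By the preceding
remarks, all but finitely many tangent lines are good.

Let $\ell$ be good, and let $H$ be a general hyperplane containing $\ell$. Then $H$ avoids $\Sing X$,
and at each point of $\ell\cap X$ the schemes $H\cap X$ and $\ell\cap X$ have the same length.
Moreover, $H$ contains no other tangent line: each of the finitely many that meet $\ell$ imposes one
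condition on $H$, while those skew to $\ell$ move in a one-parameter family and impose two conditions
each. Hence $0<k(H)\leqslant\deg(\ell\cap X)$. Our assumption therefore gives
\[
\deg(\ell\cap X)>2d/3\geqslant2\qquad\text{for every good }\ell.
\]

Choose three pairwise skew good lines. By B\'ezout's theorem no hyperplane contains two of them, so
$r=3$. Containing the three lines imposes at most nine linear conditions on the ten coefficients of a
quadric, so some quadric $Q$ contains them. It is smooth, since neither a quadric cone nor a union of
two planes contains three pairwise skew lines. The three lines meet $X$ in total degree greater than
$2d$, so $X\subset Q$. Now every good line meets $Q$ in a scheme of length at least $3$, and so lies on
$Q$. By irreducibility of $X$, all its tangent lines lie in one ruling.
\end{proof}

For curves on a quadric we will use formal families of planes. Put $F=K(\!(t)\!)$, and let $v$ be the
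valuation on $\Fbar$ with $v(t)=1$. The group $\Aut(\Fbar/F)$ preserves $v$ and acts trivially on the
residue field $K$. The following is the usual specialization principle, with the clusters recorded.

\begin{lemma}\label{specialize}
Let $\xi\in T(K)$ lie above $H$. Let $\mathcal H$ be a hyperplane over $F$ that reduces to $H$, and
suppose that $\mathcal H\cdot X$ consists of $d$ distinct points of $C(\Fbar)$. These points can be
labeled by $\Omega$ so that the point labeled $\omega$ reduces to $\omega(\xi)$, and so that
$\Aut(\Fbar/F)$ acts through a subgroup of $G$.
\end{lemma}

\begin{proof}
Take $\eta\in T(\Fbar)$ above $\mathcal H$. Since $T$ is proper, $\eta$ reduces to a point above $H$.
After translating $\eta$ by an element of $G$, we may assume that this point is $\xi$. Give
$\omega(\eta)$ the label $\omega$. For $\tau\in\Aut(\Fbar/F)$ the point $\tau\eta$ lies above
$\mathcal H$, so $\tau\eta=g\eta$ for some $g\in G$. Then $\tau(\omega(\eta))=(\omega\circ g)(\eta)$
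for all $\omega$.
\end{proof}

We need one fact about wild ramification. It is a weak form of \cite[Lemma~3.2]{Kadets}.

\begin{lemma}\label{wild}
Let $q>1$ be a power of $\Char K$, and let $f\in K[\![z]\!]$ satisfy $f'(0)\neq0$. The group induced by
$\Aut(\Fbar/F)$ on the solutions of $z^q=tf(z)$ with $v(z)>0$ has order dividing $q(q-1)$.
\end{lemma}

\begin{proof}
There are $q$ solutions by Weierstrass preparation, and they are simple because $f'$ is a unit.
Distinct solutions $z_1,z_2$ satisfy
\[
(z_2-z_1)^{q-1}=t\,\frac{f(z_2)-f(z_1)}{z_2-z_1},
\]
and the fraction has residue $f'(0)$. So all differences of distinct solutions have valuation
$1/(q-1)$. It follows that a solution $z$ is determined by the residue of $(z-z_1)/(z_2-z_1)$ in $K$.
An automorphism fixing $z_1$ and $z_2$ therefore fixes every solution. Thus the induced group acts
freely on the $q(q-1)$ ordered pairs of distinct solutions.
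\end{proof}

\section{Monodromy of nonstrange space curves}\label{proof}

We begin with the exceptional curve, whose group was found by Rathmann
\cite[Example~2.15]{Rathmann}.

\begin{lemma}\label{exception}
The sectional monodromy group of $X_q$ is $\PGL_2(q)$, acting on $\PP^1(\F_q)$.
\end{lemma}

\begin{proof}
The generic plane section consists of the $q+1$ solutions of $x^q=\mu(x)$, where $\mu$ is the generic
M\"obius transformation. The cross-ratio $\lambda$ of any four solutions satisfies $\lambda^q=\lambda$.
So the M\"obius transformation taking three solutions to $0,1,\infty$ identifies $\Omega$ with
$\PP^1(\F_q)$. The cross-ratios lie in $K$, so $G$ preserves them, and $G\subset\PGL_2(q)$.

The curve $X_q$ is smooth, and the plane on which the coordinate $x^q$ vanishes cuts the divisor
$q\cdot(0)+(\infty)$. By Lemma~\ref{pairs}, a point stabilizer in $G$ is $2$-transitive on the other
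$q$ points. Hence $G$ is $3$-transitive, and $G=\PGL_2(q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{criterion} and Lemma~\ref{dichotomy}, we may assume that $X$ lies on the quadric
$\PP^1\times\PP^1$, embedded in $\PP^3$ by $(1:x:y:xy)$, and that its tangent lines are fibers of $y$.
M\"obius changes of $x$ and of $y$ are induced by projective transformations, and we use them freely.

Both $x$ and $y$ are nonconstant on $C$, and $dy=0$. So $\Char K>0$, and $y=z^q$ for some power $q>1$
of the characteristic and some $z\in K(C)$ with $dz\neq0$. Since $K(C)=K(x,y)$, we also have $dx\neq0$.
Put $s=\deg z$ and $b=\deg x$. Because $dy=0$, we have the following test for the hypothesis of
Lemma~\ref{specialize}.
\begin{itemize}
\item[$(*)$] If a plane $\mathcal H$ over $F$ cuts the quadric in the graph $y=\mu(x)$ of a M\"obius
transformation, then every multiple point of $\mathcal H\cdot X$ is a ramification point of
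$x\colon C\to\PP^1$. In particular, it is a $K$-point.
\end{itemize}

After a general translation of $z$, the function $z$ has $s$ simple zeros $P_1,\dots,P_s$, these are
smooth points of $X$, and no $x(P_i)$ is a branch value of $x$. The values $x(P_i)$ are distinct, since
the $P_i$ are distinct points of the line $y=0$. The planes through this line form a pencil $H_c$,
$c\in\PP^1$, with
\[
H_c\cdot X=q(P_1+\dots+P_s)+x^*(c).
\]
Choose an irreducible closed curve $\Gamma\subset T$ that maps onto this pencil. Formula
\eqref{divisor} at the generic point of $\Gamma$ gives a partition
\[
\Omega=D_1\sqcup\dots\sqcup D_s\sqcup B,\qquad \#D_i=q,\quad \#B=b\geqslant1.
\]
Here the elements of $D_i$ are constant on $\Gamma$ with value $P_i$, while each $\beta\in B$ satisfies
$x\circ\beta=c$ on $\Gamma$. In particular, each $\beta\in B$ maps $\Gamma$ onto $C$.

\medskip\noindent
\textbf{Claim.} \emph{For every $i$ and every $\beta\in B$, some $\sigma_{i,\beta}\in G$ has support
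exactly $D_i\cup\{\beta\}$.}
\medskip

Choose the coordinate $x$ so that $x(P_i)=0$ and all $x(P_j)$ are finite. Choose $\xi\in\Gamma(K)$ with
$\beta(\xi)=P_i$. Then $\xi$ lies above the plane $H_0$, whose equation is $xy=0$. The divisor
$H_0\cdot X$ is the sum of $(q+1)P_i$, of the $qP_j$ with $j\neq i$, and of $b-1$ simple points. So the
clusters of $\xi$ are $D_i\cup\{\beta\}$, the $D_j$ with $j\neq i$, and singletons.

Let $\mathcal H$ be the plane $xy=t$. The only $K$-points of the quadric on $\mathcal H$ are
$(0,\infty)$ and $(\infty,0)$. The function $x$ is unramified above $0$, and $(\infty,0)\notin X$. By
$(*)$, Lemma~\ref{specialize} applies to $\xi$ and $\mathcal H$.

At $P_i$ the function $xy$ vanishes to order $q+1$, which is prime to the characteristic. Hence
$xy=u^{q+1}$ for a formal parameter $u$ at $P_i$. The points labeled by $D_i\cup\{\beta\}$ are the
solutions of $u^{q+1}=t$, so some $\tau\in\Aut(\Fbar/F)$ acts on them as a $(q+1)$-cycle. Since
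$q(q-1)\equiv2\pmod{q+1}$ and $q+1\geqslant3$, the power $\tau^{q(q-1)}$ moves all of them.

At $P_j$, $j\neq i$, the equation of $\mathcal H$ is $z^q=tf(z)$, where $f$ is the expansion of $1/x$
in the parameter $z$. We have $f'(0)\neq0$ because $x$ is unramified at $P_j$. By Lemma~\ref{wild},
$\tau^{q(q-1)}$ fixes $D_j$ pointwise. It also fixes the singleton clusters, since automorphisms
preserve reductions. This proves the claim.

\medskip
There are now three cases. In the first two we find elements of $G$ whose supports share exactly one
point. The $2$-transitive group $G$ then contains a $3$-cycle, and therefore contains $A_d$.

\medskip\noindent
\textsf{Case (a):} $s\geqslant2$. Take $\sigma_{1,\beta}$ and $\sigma_{2,\beta}$ for any $\beta\in B$.

\medskip\noindent
\textsf{Case (b):} $s=1$ and $b\geqslant2$. It suffices to find a nonidentity $g\in G$ that fixes $D_1$
pointwise. Indeed, such a $g$ moves some $\beta\in B$, and we can take $g$ and $\sigma_{1,\beta}$.

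By the Riemann--Hurwitz formula, $x$ ramifies at some point $R\in C$. Since $x(P_1)$ is not a branch
value, we may choose $x$ so that $x(R)=0$ and $x(P_1)=\infty$. Take $\xi\in\Gamma(K)$ above $H_0$. Its
cluster at $P_1$ is $D_1$. Let $\mathcal H$ be the plane
\[
(x-t)\,y=t^{2(q-1)}.
\]
The only $K$-point of the quadric on $\mathcal H$ is $(\infty,0)=P_1$, where $x$ is unramified. By
$(*)$, Lemma~\ref{specialize} applies again.

One of the $q$ points labeled by $D_1$ is $P_1$ itself. To find the others, expand $xz$ at $P_1$ as a
unit $e(z)\in K[\![z]\!]$, and substitute $z=t^2w$. The equation of $\mathcal H$ becomes
\[
w^{q-1}\bigl(e(t^2w)-t^3w\bigr)=1.
\]
Modulo $t$ it has $q-1$ simple roots, which lift to $K[\![t]\!]$ by Hensel's lemma. Thus all the points
labeled by $D_1$ are defined over $F$.

Now consider a point of $\mathcal H\cdot X$ that reduces to $R$. The function $1/y$ is regular at $R$,
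so $x=t+t^{2(q-1)}/y$ has valuation $1$ at this point. But $x$ vanishes to order at least $2$ at $R$,
so it has valuation at least $2$ at every $F$-point reducing to $R$. Our point is therefore not defined
over $F$. It is separable over $F$, being a simple point of $\mathcal H\cdot X$, so some element of
$\Aut(\Fbar/F)$ moves it. This element induces the required $g$.

\medskip\noindent
\textsf{Case (c):} $s=b=1$. Both $x$ and $z$ are isomorphisms $C\to\PP^1$, so after a M\"obius change
of $x$ we have $x=z$. Then $X=X_q$, and $G=\PGL_2(q)$ by Lemma~\ref{exception}.
\end{proof}

\end{document}
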